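\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\lpw}{lpw}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{\bf Topological-Minor-Closed Graph Classes\\ with Bounded Layered Pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T_h^+$ be the complete binary tree of height $h$ together with one vertex adjacent to its leaves. We show that layered pathwidth is bounded on a topological-minor-closed class exactly when the class omits some subcubic planar graph and some $T_h^+$. This extends the characterisation of Dujmovi\'c, Eppstein, Joret, Morin and Wood from minors to topological minors. Quantitatively, graphs with treewidth less than $t$ and no subdivision of $T_h^+$ have layered pathwidth at most $10t(h+1)$, which is tight up to a constant factor. We also show that the local pathwidth of every topological-minor-closed class is constant, linear, quadratic, exponential or infinite.
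\end{abstract}

\section{Introduction}

Layered treewidth \cite{DMW17} and layered pathwidth \cite{BDDEW19} relax treewidth and pathwidth by allowing large bags, provided that each bag has few vertices in each layer of some layering. For minor-closed classes, layered pathwidth is well understood. Dujmovi\'c, Eppstein, Joret, Morin and Wood \cite{DEJMW20} showed that apex-forests are the only obstructions, and subsequent work \cite{HLMR,CHJM} found the best possible bound in terms of the order of the excluded apex-forest.

Layered pathwidth is not minor-monotone, however, and these results say nothing about many classes on which it is bounded. This paper characterises bounded layered pathwidth among all classes closed under topological minors, with a bound that is tight up to a constant factor.

\subsection{Definitions}

Graphs are finite and simple. A graph is \emph{subcubic} if its maximum degree is at most 3. A set of vertices is \emph{connected} if it induces a non-empty connected subgraph. For an induced subgraph $C$ of $G$, we write $N_G(C)$, or just $N(C)$, for the set of vertices outside $C$ with a neighbour in $C$.

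A \emph{tree decomposition} of $G$ assigns a \emph{bag} $B_x\subseteq V(G)$ to each node $x$ of a tree $T$, subject to two conditions. For each $v\in V(G)$, the nodes whose bags contain $v$ form a non-empty subtree $T[v]$; and $T[u]$ meets $T[v]$ whenever $uv\in E(G)$. Its \emph{width} is $\max_x|B_x|-1$. If $T$ is a path, we speak of a \emph{path decomposition} and list the bags in order. Minimising the width gives the \emph{treewidth} $\tw(G)$ and the \emph{pathwidth} $\pw(G)$, respectively. Following \cite{DEJMW20}, a tree decomposition of width at most $w$ is \emph{$(w,p)$-good} if $\pw(T[v])\leq p$ for all $v$. We use the \emph{Helly property}: given pairwise intersecting connected sets in $G$, every tree decomposition of $G$ has a bag meeting all of them.

A \emph{layering} of $G$ is an ordered partition $(V_0,V_1,\dots)$ of $V(G)$ in which the ends of each edge lie in equal or consecutive \emph{layers} $V_i$. The \emph{layered pathwidth} $\lpw(G)$ is the least $\ell$ for which $G$ has a layering and a path decomposition with $|B\cap V_i|\leq\ell$ for all bags $B$ and all $i$. Allowing tree decompositions gives the \emph{layered treewidth}.

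For a class $\GG$, let $\lambda_\GG(r)$ be the supremum of the pathwidths of the subgraphs induced by balls of radius $r$ in graphs of $\GG$. We say that $\GG$ has \emph{bounded local pathwidth} if $\lambda_\GG(r)$ is finite for all $r$. The local pathwidth is \emph{linear} if $\lambda_\GG(r)=O(r)$, and \emph{subquadratic} if $\lambda_\GG(r)=o(r^2)$.

A \emph{model} of $H$ in $G$ consists of disjoint connected \emph{branch sets}, one for each vertex of $H$, such that adjacent vertices of $H$ have branch sets joined by an edge. If there is such a model, $H$ is a \emph{minor} of $G$. If $G$ has a subdivision of $H$ as a subgraph, $H$ is a \emph{topological minor} of $G$. The two notions agree when $H$ is subcubic. A class is \emph{minor-closed} (\emph{topological-minor-closed}) if it contains all minors (topological minors) of its members.

An \emph{apex-forest} is a graph that becomes a forest on deleting a suitable vertex. Let $T_h$ be the complete binary tree of height $h$. It has $2^h$ leaves and pathwidth $\lceil h/2\rceil$. For $h\geq1$, let $T_h^+$ be the apex-forest formed from $T_h$ by adding a vertex, the \emph{apex}, adjacent to all the leaves.

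\subsection{Examples and Applications}

Bannister et al.\ \cite{BDDEW19} showed that outerplanar graphs, Halin graphs and squaregraphs have layered pathwidth at most 2. They also showed that the track-number and queue-number of $G$ are at most $3\lpw(G)$. Dujmovi\'c, Morin and Yelle \cite{DMY} bounded the stack-number by $4\lpw(G)$.

Every minor-closed class is topological-minor-closed. So is every immersion-closed class, and the class of graphs of maximum degree at most $\Delta$. To see what is gained by this generality, consider the subcubic graphs of treewidth at most 3. They include $T_{h+1}$ with a cycle through its leaves in their natural order, and contracting this cycle gives $T_h^+$. It follows that these graphs contain all apex-forests as minors. Nevertheless, their layered pathwidth is bounded.

More generally, the apex of $T_h^+$ has degree $2^h$. So Theorem~\ref{Quantitative} below shows that graphs with treewidth less than $t$ and maximum degree $\Delta\geq2$ have layered pathwidth $O(t\log\Delta)$, and therefore track-number and queue-number $O(t\log\Delta)$.

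\subsection{Characterisations}

Robertson and Seymour showed that excluding a planar graph as a minor bounds the treewidth \cite{RS-V}, and that excluding a forest bounds the pathwidth \cite{RS-I}. Our starting point is the layered counterpart of the second result.

\begin{theorem}[Dujmovi\'c et al.\ \cite{DEJMW20}]
\label{MinorCase}
Layered pathwidth is bounded on a minor-closed class $\GG$ if and only if $\GG$ omits some apex-forest.
\end{theorem}

Hodor, La, Micek and Rambaud \cite{HLMR} gave a short proof, with the bound $2|V(H)|-3$ when the apex-forest $H$ is excluded. This was then sharpened as follows.

\begin{theorem}[Claus, Hodor, Joret and Morin \cite{CHJM}]
\label{Claus}
If $H$ is an apex-forest on at least three vertices and $G$ has no $H$ minor, then $\lpw(G)\leq|V(H)|-2$. As a function of $|V(H)|$, this bound is optimal.
\end{theorem}

For topological minors, the closest result that we know is due to Jacob, Lochet and Paul \cite{JLP}. They showed that excluding a wall and a fan as topological minors characterises bounded `treebandwidth'. They also showed that graphs excluding a fan have structured tree decompositions in which each $T[v]$ has bounded diameter. The classes treated here may contain all fans. Our main result is the following.

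\begin{theorem}
\label{Characterisation}
Layered pathwidth is bounded on a topological-minor-closed class $\GG$ if and only if $\GG$ omits some subcubic planar graph and some $T_h^+$.
\end{theorem}

Neither condition can be dropped. Indeed, the class of subcubic planar graphs omits $T_2^+$, while the class of graphs of treewidth at most 2 omits $K_4$ and contains every $T_h^+$.

Theorem~\ref{Characterisation} implies Theorem~\ref{MinorCase}. Every apex-forest is a minor of some $T_h^+$ (see \cite{DEJMW20}), and $T_h^+$, being planar, is a minor of some subcubic planar graph. So a minor-closed class that omits an apex-forest satisfies both conditions. Conversely, $T_h^+$ is itself an apex-forest.

For minor-closed classes, further equivalent conditions were given in \cite{DEJMW20}, in terms of local pathwidth and good tree decompositions. The next theorem, which contains Theorem~\ref{Characterisation}, extends these as well.

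\begin{theorem}
\label{MainThm}
For every topological-minor-closed class $\GG$, these statements are equivalent:
\begin{enumerate}[(1)]
\item $\GG$ omits some subcubic planar graph and some $T_h^+$;
\item the local pathwidth of $\GG$ is subquadratic;
\item the local pathwidth of $\GG$ is linear;
\item layered pathwidth is bounded on $\GG$;
\item for some $w$ and $p$, all graphs in $\GG$ have $(w,p)$-good tree decompositions;
\item for some $w$, all graphs in $\GG$ have $(w,2)$-good tree decompositions.
\end{enumerate}
\end{theorem}

In \cite{DEJMW20} the value of $p$ grows with the excluded graph, whereas (6) says that $p=2$ always suffices. The main implication, from (1) to (6), comes from the following bound.

\begin{theorem}
\label{Quantitative}
Let $t$ and $h$ be positive integers.
\begin{enumerate}[(a)]
\item If $\tw(G)<t$ and $G$ contains no subdivision of $T_h^+$, then
\[\lpw(G)\leq 10t(h+1),\]
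and $G$ has a $(20t(h+1),2)$-good tree decomposition.
\item If $t\geq12$ and $h\geq4$, then some graph $G$ with $\tw(G)<t$ and no subdivision of $T_h^+$ has $\lpw(G)\geq th/270$.
\end{enumerate}
\end{theorem}

Part (a) also adds to what is known for excluded minors. For $T_h^+$-minor-free graphs, Theorem~\ref{Claus} gives the bound $2^{h+1}-2$, while for any fixed treewidth our bound is linear in $h$. Part (a) is a layered analogue of a theorem of Groenland, Joret, Nadara and Walczak \cite{GJNW}, which says that $\pw(G)\leq th+1$ if $\tw(G)<t$ and $G$ contains no subdivision of $T_{h+1}$.

One equivalence from \cite{DEJMW20} does not extend. For minor-closed classes, bounded local pathwidth implies linear local pathwidth. For topological-minor-closed classes, exactly two further rates of growth appear.

\begin{theorem}
\label{Growth}
Let $\GG$ be a non-empty topological-minor-closed class. Then $\lambda_\GG$ is described by the first of the following cases that applies:
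\begin{enumerate}[(a)]
\item if $\GG$ contains every $T_h^+$, then $\lambda_\GG(r)=\infty$ for all $r\geq2$;
\item if $\GG$ contains every subcubic graph, then $\lambda_\GG(r)=2^{\Theta(r)}$;
\item if $\GG$ contains every subcubic planar graph, then $\lambda_\GG(r)=\Theta(r^2)$;
\item if $\GG$ contains every subcubic tree, then $\lambda_\GG(r)=\Theta(r)$;
\item otherwise, $\lambda_\GG(r)=O(1)$.
\end{enumerate}
\end{theorem}

In particular, $\GG$ has bounded local pathwidth if and only if it omits some $T_h^+$, and `subquadratic' in Theorem~\ref{MainThm} cannot be weakened to `at most quadratic'.

Section~\ref{Downward} shows that each statement in Theorem~\ref{MainThm} implies the one before it. Section~\ref{Upward} proves Theorem~\ref{Quantitative}(a) and deduces that (1) implies (6). Section~\ref{Tight} proves Theorems~\ref{Quantitative}(b) and~\ref{Growth}.

\section{Downward Implications}
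\label{Downward}

Clearly (6) implies (5). For $w\geq1$, every graph with a $(w,p)$-good tree decomposition has layered pathwidth at most $w(p+1)(w+1)$ \cite[Section~2]{DEJMW20}, so (5) implies (4). A graph $G$ of radius at most $r$ has at most $2r+1$ non-empty layers in any layering, and hence
\begin{equation}
\label{Radius}
\pw(G)+1\leq(2r+1)\lpw(G).
\end{equation}
Applying this to balls shows that (4) implies (3), and (3) plainly implies (2). To show that (2) implies (1), we treat the two obstructions in turn.

\begin{lemma}
\label{RadiusTwo}
For $h\geq1$, the graph $T_{2h}^+$ has a topological minor with radius at most 2 and pathwidth at least $h/2$.
\end{lemma}

\begin{proof}
Select the root of $T_{2h}$. Working downwards, select both children of each selected non-leaf vertex of even depth, and the left child of each selected vertex of odd depth. The selected vertices induce $T_h$ with each edge subdivided once. From each selected vertex of odd depth, take a path through its right child down to a leaf and then to the apex. These paths meet only at the apex and have no selected internal vertices. Replace each of them by an edge. The resulting graph has a $T_h$ minor, and all its vertices are within distance 2 of the apex.
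\end{proof}

For the second obstruction we thicken a ternary tree. Thickened trees also give the lower bound in \cite{GJNW}; we need a planar version with bounded degree.

Let $k\geq2$ and $n\geq0$, and let $T$ be the complete ternary tree of height $n$, drawn in the plane. Replace each node $x$ by a square containing a $k\times k$ grid $\Gamma_x$. For each non-leaf node $x$, join the left column, bottom row and right column of $\Gamma_x$ to the top rows of the grids of its three children, respectively. Each join is a non-crossing matching of $k$ edges, drawn in a ribbon along the edge of $T$. Call this plane graph $G_{k,n}$. Its maximum degree is at most 4. The squares and ribbons form a closed disc, whose boundary contains the corners of all the grids. Fix one corner $m_x$ of each $\Gamma_x$.

\begin{lemma}
\label{ThickTree}
$\pw(G_{k,n})+1\geq k(n+1)$.
\end{lemma}

\begin{proof}
A \emph{cross} of $\Gamma_x$ is the union of a row and a column. For each edge $xy$ of $T$ there are $k$ disjoint paths, called \emph{links}, each consisting of a row or column of $\Gamma_x$, a matching edge, and a row or column of $\Gamma_y$. Every link meets every cross of $\Gamma_x$ and of $\Gamma_y$. Let $U_x$ be the set of vertices in the grids of the descendants of $x$, where $x$ counts as its own descendant.

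Fix a path decomposition of $G_{k,n}$. We show by induction on $j$ that for each node $x$ at height $j$, some bag contains at least $k(j+1)$ vertices of $U_x$ and meets every cross of $\Gamma_y$ for some descendant $y$ of $x$.

If $j=0$, the Helly property gives a bag meeting every cross of $\Gamma_x$. This bag meets all rows or all columns, so it has at least $k$ vertices in $\Gamma_x$.

Now let $x$ have children $x_1,x_2,x_3$. Let $B_i$ and $y_i$ be the bag and node given by induction for $x_i$. Choose the indices so that $B_2$ lies weakly between $B_1$ and $B_3$. Suppose that $B_2$ has fewer than $k$ vertices in $U_x\setminus U_{x_2}$. The grids along the $y_1y_3$-path in $T$ lie in $U_x\setminus U_{x_2}$. So each node of this path has a cross avoiding $B_2$, and each edge has a link avoiding $B_2$. The union of these crosses and links is connected, meets $B_1$ and $B_3$, and avoids $B_2$, which is impossible. Hence $|B_2\cap U_x|\geq kj+k$, and $B_2$ and $y_2$ are as required.
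\end{proof}

\begin{lemma}
\label{Split}
Every graph $G$ with maximum degree at most 5 and radius at most $r$ is a minor of a subcubic graph of radius at most $3r+2$, which can be chosen planar if $G$ is planar.
\end{lemma}

\begin{proof}
Replace each vertex of degree $d\in\{4,5\}$ by a path on $d-2$ vertices. Distribute its edges so that all the new vertices have degree 3, respecting the cyclic order if $G$ is embedded in the plane. A path with $r$ edges visits $r+1$ vertices, each of which now costs at most two additional edges.
\end{proof}

\begin{lemma}
\label{Quadratic}
For each $k\geq2$, some subcubic planar graph has radius at most $12k$ and pathwidth at least $k^2$.
\end{lemma}

\begin{proof}
The graph $G_{k,k}$ has $(3^{k+1}-1)/2\leq4^k$ grids. Outside its disc, draw a binary tree of height at most $2k$ whose leaves are the vertices $m_x$, in their order along the boundary. The result is planar, with maximum degree at most 5 and radius at most $2k+(2k-2)$. Its pathwidth is at least $k^2$ by Lemma~\ref{ThickTree}. Apply Lemma~\ref{Split}.
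\end{proof}

Suppose that (1) fails. Then either $\lambda_\GG(2)=\infty$ by Lemma~\ref{RadiusTwo}, or $\lambda_\GG(12k)\geq k^2$ for all $k\geq2$ by Lemma~\ref{Quadratic}. Thus (2) implies (1).

\section{Proof that (1) implies (6)}
\label{Upward}

We build the layers one at a time, following the scheme of Hodor et al.\ \cite{HLMR}. At each step we have a component $C$ of the part of $G$ not yet assigned to layers, with neighbourhood $X$ in the previous layer. The next layer must include all the neighbours of $X$ in $C$. When a minor is excluded, one can contract the earlier layers and treat $X$ as a single vertex. Here contraction is not available. Handling the vertices of $X$ one by one gives bags of size $2^{h+2}|X|$, so the bags would grow exponentially from layer to layer.

The key step is to replace this bound by $5t(h+1)+\frac12|X|$. We consider the connected sets in $C$ that are adjacent to at least a $2^{-(h+3)}$ fraction of $X$. A counting argument shows that such sets cannot form the leaves of a binary tree of height $5(h+1)$. Since $\tw(G)<t$, they can therefore all be hit using bags of size $5t(h+1)$. Each remaining component is adjacent to so few vertices of $X$ that handling them one by one costs at most $\frac12|X|$.

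\subsection{The Result of Hodor, La, Micek and Rambaud}

A \emph{partial path decomposition} of $G$ is a path decomposition of an induced subgraph $G[U]$ such that, for each component $D$ of $G-U$, some bag contains $N_G(D)$. The vertices of $U$ are \emph{covered}, and the components of $G-U$ are the \emph{flaps}. The \emph{size} of the decomposition is the largest cardinality of a bag. Bags may be empty; thus $(\emptyset)$ has size 0, and its flaps are the components of $G$. Up to terminology, this notion is from \cite{HLMR}, as is the next theorem.

\begin{theorem}[{\cite[Theorem~7]{HLMR}}]
\label{Rooted}
Let $F$ be a non-empty forest, let $G$ be a graph, and let $S\subseteq V(G)$. If $G$ has no model of $F$ in which every branch set meets $S$, then $G$ has a partial path decomposition of size at most $2|V(F)|-1$ that covers $S$.
\end{theorem}

Partial path decompositions can be nested, as follows.

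\begin{lemma}
\label{Nest}
Let $\PP$ be a partial path decomposition of $G$, and for each flap $D$ let $\PP_D$ be a partial path decomposition of $D$. Then $G$ has a partial path decomposition whose flaps are the flaps of the $\PP_D$, and in which each bag is either a bag of $\PP$ or the union of a bag of $\PP$ with a bag of one $\PP_D$.
\end{lemma}

\begin{proof}
For each flap $D$, choose a bag $B$ of $\PP$ containing $N_G(D)$. If $\PP_D=(W_1,\dots,W_s)$, form the block $B\cup W_1,\dots,B\cup W_s$. After each bag of $\PP$, insert its blocks one after another. This gives a path decomposition of the subgraph induced by all the covered vertices. A flap $D'$ of $\PP_D$ satisfies $N_G(D')\subseteq N_G(D)\cup N_D(D')$, and this set lies in some $B\cup W_i$.
\end{proof}

\begin{lemma}
\label{Subdivision}
Let $h\geq1$ and $v\in V(G)$. If $G-v$ has a model of $T_h$ in which the branch set of every leaf contains a neighbour of $v$, then $G$ contains a subdivision of $T_h^+$.
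\end{lemma}

\begin{proof}
Adding $\{v\}$ as the branch set of the apex gives a model of $T_h^+$. Choose one edge of $G$ for each edge of $T_h^+$. Each branch set other than $\{v\}$ is incident with at most three chosen edges; inside it, take a minimal tree containing their ends. These trees and the chosen edges form a subdivision of $T_h^+$.
\end{proof}

\begin{lemma}
\label{Crude}
Suppose that $G$ contains no subdivision of $T_h^+$. Let $C$ be an induced subgraph of $G$, and let $Y\subseteq V(G)\setminus V(C)$. Then $C$ has a partial path decomposition of size at most $2^{h+2}|Y|$ that covers every vertex of $C$ with a neighbour in $Y$.
\end{lemma}

\begin{proof}
Use induction on $|Y|$, taking $(\emptyset)$ when $Y$ is empty. Let $v\in Y$, and take the decomposition given by induction for $Y\setminus\{v\}$. For each flap $D$, let $S_D$ be the set of neighbours of $v$ in $D$. By Lemma~\ref{Subdivision}, $D$ has no model of $T_h$ in which every branch set meets $S_D$. By Theorem~\ref{Rooted}, $D$ has a partial path decomposition that covers $S_D$ and has size at most $2|V(T_h)|-1<2^{h+2}$. Apply Lemma~\ref{Nest}.
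\end{proof}

\subsection{Hitting Connected Sets}

A partial path decomposition \emph{hits} a family $\FF$ of vertex sets if every member of $\FF$ contains a covered vertex. A \emph{triad} in $G$ is a triple of disjoint connected sets, any two of which are joined by a path in $G$ avoiding the third. The two lemmas below adapt the proof of Groenland et al.\ \cite{GJNW} to an arbitrary family of connected sets. The use of triads and of connected tree decompositions is theirs.

\begin{lemma}
\label{NoTriad}
Let $G$ be a connected graph with $\tw(G)<t$, and let $\FF$ be a family of connected sets in $G$, no three of which form a triad. Then some partial path decomposition of $G$ of size at most $t$ hits $\FF$.
\end{lemma}

\begin{proof}
Every connected graph has a minimum-width tree decomposition in which, for each edge of the tree, the union of the bags on either side of that edge is connected (Fraigniaud and Nisse \cite{FN}; see also \cite[Section~3]{GJNW}). Let $(B_x:x\in V(T))$ be such a decomposition of $G$. For $A\in\FF$, the nodes whose bags meet $A$ form a subtree $T[A]$. Let $K$ be a minimal non-empty subtree of $T$ that meets every $T[A]$.

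Suppose that $K$ has three leaves $z_1,z_2,z_3$. By minimality, there are $A_1,A_2,A_3\in\FF$ such that $T[A_i]$ meets $K$ only in $z_i$. Let $x_i$ be the neighbour of $z_i$ in $K$. The component of $T-x_iz_i$ containing $x_i$ is disjoint from $T[A_i]$ and contains $T[A_j]$ for both $j\neq i$. So the union of its bags is a connected set that avoids $A_i$ and contains the other two sets. Thus $A_1,A_2,A_3$ form a triad, a contradiction.

Hence $K$ is a path. Let $U$ be the union of its bags. If $u,v\in U$ are adjacent, then the subtrees $T[u]$, $T[v]$ and $K$ pairwise intersect, and so have a common node. Thus the bags of $K$ form a path decomposition of $G[U]$. For each component $D$ of $G-U$, the nodes whose bags meet $D$ lie in one component of $T-V(K)$. If this component attaches to $K$ at $x$, then $N(D)\subseteq B_x$. So we have a partial path decomposition, and it hits $\FF$ by the choice of $K$.
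\end{proof}

\begin{lemma}
\label{Hit}
Let $\tw(G)<t$, let $\FF$ be a family of connected sets in $G$, and let $n\geq0$. Then $G$ has a model of $T_n$ in which the branch set of every leaf belongs to $\FF$, or $G$ has a partial path decomposition of size at most $tn$ that hits $\FF$.
\end{lemma}

\begin{proof}
Let $\FF_0:=\FF$. Let $\FF_{j+1}$ be the family of connected sets $A$ such that three members of $\FF_j$ contained in $A$ form a triad in $G[A]$.

We claim that if $v\in A\in\FF_j$, then $G[A]$ has a model of $T_j$ with $v$ in the branch set of the root and with all leaf branch sets in $\FF$. For $j=0$, take the single branch set $A$. For $j\geq1$, let $A_1,A_2,A_3\in\FF_{j-1}$ form a triad in $G[A]$. We may assume that a shortest path in $G[A]$ from $v$ to $A_1\cup A_2\cup A_3$ ends in $A_3$. Then one component $K$ of $G[A]-(A_1\cup A_2)$ contains both $v$ and $A_3$. By the definition of a triad, for $i=1,2$ some vertex $v_i\in A_i$ has a neighbour in $K$. Apply induction to $v_1\in A_1$ and to $v_2\in A_2$, and use $V(K)$ as the branch set of the root. This proves the claim.

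We may therefore assume that $\FF_n=\emptyset$. For $j=n,n-1,\dots,0$, we find a partial path decomposition of size at most $t(n-j)$ that hits $\FF_j$. For $j=n$, take $(\emptyset)$. Given the decomposition for $j+1$, each flap $D$ satisfies $V(D)\notin\FF_{j+1}$. So Lemma~\ref{NoTriad} applies to $D$ and the members of $\FF_j$ contained in $V(D)$. Each member of $\FF_j$ not yet hit lies in a flap, so Lemma~\ref{Nest} gives the decomposition for $j$.
\end{proof}

\subsection{Halving the Cost of the Previous Layer}

The next lemma is a weak form of the Sauer--Shelah lemma for trees, which is familiar from the study of Littlestone dimension (compare \cite{BPS}).

\begin{lemma}
\label{Count}
Let $n,h\geq0$, and let $L$ be a set of more than $2^{h-1}(3/2)^n$ leaves of $T_n$. Then $T_n$ has a model of $T_h$ in which the branch set of the root contains the root of $T_n$, and the branch set of every leaf meets $L$.
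\end{lemma}

\begin{proof}
If $h=0$, then $L\neq\emptyset$ and we take the single branch set $V(T_n)$. Otherwise $|L|>1$, so $n\geq1$, and we use induction on $n$. Consider the two copies of $T_{n-1}$ below the root. If each has more than $2^{h-2}(3/2)^{n-1}$ leaves in $L$, then each has a suitable model of $T_{h-1}$, and we add the root as a new branch set. If not, one of them has more than
\[2^{h-1}(3/2)^n-2^{h-2}(3/2)^{n-1}=2^{h-1}(3/2)^{n-1}\]
leaves in $L$. It has a suitable model of $T_h$, and we add the root of $T_n$ to the root branch set.
\end{proof}

For an induced subgraph $C$ of $G$, let $\partial C$ be the set of vertices of $C$ that have a neighbour in $G-V(C)$.

\begin{lemma}
\label{Halving}
Suppose that $\tw(G)<t$ and $G$ contains no subdivision of $T_h^+$. Then every induced subgraph $C$ of $G$ has a partial path decomposition that covers $\partial C$ and has size at most
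\[5t(h+1)+\tfrac12|N(C)|.\]
\end{lemma}

\begin{proof}
Let $X:=N(C)$. We may assume that $X\neq\emptyset$. Put $n:=5(h+1)$ and $\varepsilon:=2^{-(h+3)}$. Let $\FF$ be the family of connected sets $A\subseteq V(C)$ such that at least $\varepsilon|X|$ vertices of $X$ have a neighbour in $A$.

Suppose that $C$ has a model of $T_n$ with all leaf branch sets in $\FF$. By averaging, there is a vertex $v\in X$ and a set $L$ of at least $\varepsilon2^n$ leaves of $T_n$ whose branch sets each contain a neighbour of $v$. Since $(4/3)^5>4$, we have $(4/3)^n>2^{2h+2}$, and so
\[|L|\geq2^{n-h-3}>2^{h-1}(3/2)^n.\]
Take the model of $T_h$ in $T_n$ given by Lemma~\ref{Count}, and replace each vertex of $T_n$ by its branch set in $C$. This gives a model of $T_h$ in $C$ in which every leaf branch set contains a neighbour of $v$. By Lemma~\ref{Subdivision}, $G$ contains a subdivision of $T_h^+$, a contradiction.

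By Lemma~\ref{Hit}, $C$ therefore has a partial path decomposition of size at most $tn$ that hits $\FF$. Let $D$ be a flap, and let $Y_D$ be the set of vertices of $X$ with a neighbour in $D$. Since $V(D)\notin\FF$, we have $|Y_D|<\varepsilon|X|$. By Lemma~\ref{Crude}, $D$ has a partial path decomposition that covers $V(D)\cap\partial C$ and has size at most $2^{h+2}\varepsilon|X|=\frac12|X|$. Apply Lemma~\ref{Nest}.
\end{proof}

\subsection{The Layering and the Good Tree Decomposition}

We allow the bound to vary from layer to layer, since this is needed in Section~\ref{Tight}.

\begin{lemma}
\label{Layers}
Let $G$ be a connected graph, let $s\in V(G)$, and let $w_0,w_1,\dots$ be positive integers. Suppose that for each $i\geq1$, every induced subgraph $C$ with $|N(C)|\leq w_{i-1}$ has a partial path decomposition of size at most $w_i$ that covers $\partial C$. Then $G$ has a layering $(V_0,V_1,\dots)$ with $V_0=\{s\}$, and a path decomposition in which each bag has at most $w_i$ vertices in $V_i$ for all $i$. If every $w_i$ equals $w$, then $G$ also has a $(2w,2)$-good tree decomposition.
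\end{lemma}

\begin{proof}
We define connected induced subgraphs called \emph{pieces}. Each piece $C$ has a \emph{level} $i$, and a partial path decomposition $\PP_C$ of size at most $w_i$ that covers $\partial C$. The only piece of level 0 is $G$, with $\PP_G:=(\{s\})$.

If $C$ is a piece of level $i$, then each flap $D$ of $\PP_C$ is a piece of level $i+1$, called a \emph{child} of $C$. Since $D$ avoids $\partial C$, we have $N_G(D)=N_C(D)$. Hence
\begin{equation}
\label{Parent}
N_G(D)\text{ is contained in a bag of }\PP_C.
\end{equation}
In particular $|N_G(D)|\leq w_i$, and the hypothesis provides $\PP_D$. As $G$ is connected and $s\notin V(D)$, the set $\partial D$ is non-empty. So the process ends, and each vertex of $G$ is covered by $\PP_C$ for exactly one piece $C$. Let $V_i$ be the set of vertices covered at level $i$.

Consider an edge $uv$, where $u$ is covered by $\PP_C$ for a piece $C$ of level $i$, and $v\in V_j$ with $j\geq i$. By \eqref{Parent}, any vertex of $N_G(C)$ lies in $V_{i-1}$, so $v\in V(C)$. There are two possibilities:
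\begin{enumerate}[(i)]
\item $v$ is covered by $\PP_C$, and so $u$ and $v$ share a bag of $\PP_C$;
\item $v$ lies in a child $D$ of $C$, and so $u\in N_G(D)$, and $v\in\partial D$ is covered by $\PP_D$.
\end{enumerate}
Thus $j\leq i+1$, and $(V_0,V_1,\dots)$ is a layering. Apply Lemma~\ref{Nest} level by level until no flap remains. We obtain a path decomposition of $G$ in which each bag is a union of at most one bag from each level. This proves the first assertion.

Now suppose that every $w_i$ equals $w$. For each piece $C$, take a path $P_C$ that indexes the bags of $\PP_C$, and add $N_G(C)$ to each of these bags. For each child $D$ of $C$, join an end of $P_D$ to a node of $P_C$ whose bag contains $N_G(D)$, which exists by \eqref{Parent}. This gives a tree $T$ with bags of cardinality at most $2w$. By (i) and (ii), the ends of each edge of $G$ share a bag.

Let $u$ be covered by $\PP_C$. By \eqref{Parent}, the only pieces $D$ with $u\in N_G(D)$ are children of $C$. So $T[u]$ consists of a subpath $Q$ of $P_C$, together with the paths $P_D$ for these children, each attached to a node of $Q$. Thus $T[u]$ is connected. It remains to bound its pathwidth. List the nodes and edges of $Q$ in order, as bags. After each bag $\{x\}$, insert path decompositions of width at most 1 of the paths attached at $x$, with $x$ added to every bag. Hence $\pw(T[u])\leq2$.
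\end{proof}

\begin{proof}[Proof of Theorem~\ref{Quantitative}(a)]
Components can be treated separately, so assume that $G$ is connected. Let $w:=10t(h+1)$. If $|N(C)|\leq w$, then the decomposition in Lemma~\ref{Halving} has size at most $5t(h+1)+w/2=w$. So Lemma~\ref{Layers} applies with $w_i=w$ for all $i$.
\end{proof}

\begin{proof}[Proof that (1) implies (6)]
Suppose that $\GG$ omits $T_h^+$ and a subcubic planar graph $J$. Since $J$ is subcubic, no graph in $\GG$ has a $J$ minor. Since $J$ is planar, $\GG$ has bounded treewidth \cite{RS-V}. No graph in $\GG$ contains a subdivision of $T_h^+$, so Theorem~\ref{Quantitative}(a) gives (6).
\end{proof}

This completes the proof of Theorem~\ref{MainThm}. For immersions, the two obstructions merge into one. Recall that $H$ is \emph{immersed} in $G$ if the vertices of $H$ can be mapped injectively to vertices of $G$, and its edges to edge-disjoint paths joining the images of their ends.

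\begin{corollary}
An immersion-closed class has bounded layered pathwidth if and only if it has bounded treewidth.
\end{corollary}

\begin{proof}
Such a class is topological-minor-closed, so it has bounded treewidth exactly when it omits a subcubic planar graph $J$. By Theorem~\ref{Characterisation}, it suffices to immerse $J$ in some $T_h^+$. Choose $h$ with $2^{h-2}\geq|V(J)|$. The tree $T_h$ has $2^{h-2}$ disjoint copies of $T_2$ at the bottom, each containing a subdivided $K_{1,3}$ whose three legs end at leaves of $T_h$. Map the vertices of $J$ to the centres of distinct such subgraphs. Route each edge of $J$ through the apex, using a previously unused leg at each end.
\end{proof}

\section{Tightness and Local Pathwidth}
\label{Tight}

\subsection{The Lower Bound}

We add shortcuts to $G_{k,n}$ that make its radius small, while keeping its treewidth $O(k)$.

\begin{proof}[Proof of Theorem~\ref{Quantitative}(b)]
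Let $k:=\lfloor t/6\rfloor$ and $b:=\lfloor h/2\rfloor-1$. Then $k\geq\max\{2,t/9\}$ and $b\geq h/5$. Start with $G_{k,kb}$ and its ternary tree $T$. For each non-root node $y$, let $a(y)$ be the nearest proper ancestor of $y$ whose depth is divisible by $b$. Obtain $G$ by making $m_y$ adjacent to $m_{a(y)}$ for every such $y$.

The maximum degree of $G$ is at most $5+(3+3^2+\dots+3^b)<4^{b+1}\leq2^h$. So $G$ contains no subdivision of $T_h^+$.

Next we bound the treewidth. For each node $y$ take a path of $k-1$ bags. The $i$-th bag consists of rows $i$ and $i+1$ of $\Gamma_y$, the $4k-4$ perimeter vertices of $\Gamma_y$, and $m_{a(y)}$ if $y$ is not the root. If $y$ has parent $x$, join the paths of $x$ and $y$ through one new bag, consisting of $m_{a(y)}$ and the $2k$ ends of the matching between $\Gamma_x$ and $\Gamma_y$. For each node $u$, the set $\{u\}\cup\{y:a(y)=u\}$ is connected in $T$, so this is a tree decomposition of $G$. Its bags have at most $6k$ vertices, and hence $\tw(G)<t$.

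Each vertex of $\Gamma_y$ is within distance $2k-2$ of $m_y$, and at most $k$ shortcuts lead from $m_y$ to the chosen corner of the root grid. So $G$ has radius at most $3k-2$. By \eqref{Radius} and Lemma~\ref{ThickTree},
\[\lpw(G)\geq\frac{k(kb+1)}{6k}\geq\frac{kb}{6}\geq\frac{th}{270}.\qedhere\]
\end{proof}

\subsection{Rates of Growth}

The quadratic upper bound in Theorem~\ref{Growth} uses two known results.

\begin{theorem}[Demaine and Hajiaghayi \cite{DH}]
\label{LinearGrid}
For each graph $J$ there is a constant $c$ such that, for all $k\geq1$, every $J$-minor-free graph of treewidth at least $ck$ has a $k\times k$ grid minor.
\end{theorem}

\begin{theorem}[{Dujmovi\'c, Esperet, Morin, Walczak and Wood \cite[Section~3]{DEMWW}}]
\label{BoundedDegree}
For each graph $J$ and integer $\Delta$, the $J$-minor-free graphs of maximum degree at most $\Delta$ have bounded layered treewidth.
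\end{theorem}

\begin{lemma}
\label{LocalTreewidth}
For each graph $J$ and integer $h\geq1$ there is a constant $c$ with the following property. If $G$ has no $J$ minor, no subdivision of $T_h^+$, and radius at most $r$, where $r\geq1$, then $\tw(G)\leq cr$.
\end{lemma}

\begin{proof}
Let $z:=2^{h+2}+1$, and suppose that $G$ has a model of the $k\times k$ grid with $k>4z$. By Theorem~\ref{LinearGrid}, it suffices to show that $k=O(r)$. We do so by finding a minor of $G$ that has bounded degree, radius at most $r$, and a $k\times k$ grid minor.

Choose one edge of $G$ for each edge of the grid. In each branch set, choose a minimal tree containing the ends of the chosen edges in that set; there are at most four such edges. Let $M$ be the union of these trees and edges, so $M$ has maximum degree at most 4. Let $S$ consist of the ends of the chosen edges and the vertices of degree at least 3 in the trees. Each tree has between one and six vertices in $S$. Every vertex of $M$ outside $S$ has degree 2 in $M$, and both its edges lie in its tree.

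Let $Z\subseteq V(G)$ with $|Z|\leq z$. The rows and columns of the model that avoid $Z$ together form a connected subgraph containing all but at most $z^2$ of the trees. So some component $\beta(Z)$ of $G-Z$ contains all but at most $6z^2$ vertices of $S$. Since $|S|\geq k^2>12z^2$, the subgraphs $\beta(Z)$ pairwise intersect.

We claim that for each vertex $v$, any family of paths from $v$ to $S\setminus\{v\}$ that are disjoint apart from $v$ has at most $z+6z^2$ members. Apply Lemma~\ref{Crude} with $C=G-v$ and $Y=\{v\}$, and add $v$ to each bag. This gives a partial path decomposition $\PP$ of $G$ of size at most $z$, such that no flap contains $v$ or a neighbour of $v$.

By the construction in Lemma~\ref{Nest}, $G$ has a path decomposition with bags of the forms $B$ and $B\cup V(D)$, where $B$ is a bag of $\PP$ and $D$ is a flap with $N(D)\subseteq B$. By the Helly property, one of these bags meets every $\beta(Z)$. It meets $\beta(B)$ in particular, so it has the form $B\cup V(D)$ and $D$ meets $\beta(B)$. As $D$ is a component of $G-B$, we have $D=\beta(B)$. Each path from $v$ to $D$ meets $N(D)\subseteq B\setminus\{v\}$. So at most $z$ paths of the family end in $D$, and at most $6z^2$ end elsewhere. This proves the claim.

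Take a breadth-first spanning tree of $G$ of height at most $r$, and let $U$ be the union of its paths from the root to $S$. A vertex $v$ with $d$ children in $U$ has $d$ paths to $S\setminus\{v\}$ that are disjoint apart from $v$. By the claim, $U$ has maximum degree at most $z+6z^2+1$.

In $M\cup U$, each vertex outside $U$ has degree 2, with both edges in one tree of the model. Suppress all these vertices, and discard any parallel edges. The resulting minor $G'$ of $G$ has $U$ as a spanning tree, so its radius is at most $r$. It has maximum degree at most $z+6z^2+5$, and it still has a $k\times k$ grid minor. By Theorem~\ref{BoundedDegree}, $G'$ has layered treewidth at most some $\ell=\ell(J,h)$. Hence $k\leq\tw(G')<(2r+1)\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Growth}]
Since $\GG$ is closed under subgraphs, $\lambda_\GG(r)$ is the supremum of $\pw(G)$ over the graphs $G\in\GG$ of radius at most $r$. Case (a) follows from Lemma~\ref{RadiusTwo}. From now on, assume that $\GG$ omits $T_h^+$, and let $G\in\GG$ have radius at most $r$.

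In case (b), Lemma~\ref{Crude} allows us to apply Lemma~\ref{Layers} with $w_i:=2^{(h+2)i}$ and with $s$ a centre of $G$. Only $V_0,\dots,V_r$ can be non-empty, so
\[\pw(G)<w_0+\dots+w_r<2^{(h+2)r+1}.\]
For the lower bound, identify the leaves of $T_{2k}$ with the vertices of the $2^k\times2^k$ grid, and apply Lemma~\ref{Split}. This gives a subcubic graph with radius at most $6k+2$ and pathwidth at least $2^k$.

In case (c), $\GG$ omits some subcubic graph $J$, so $G$ has no $J$ minor. Lemma~\ref{LocalTreewidth} gives $\tw(G)=O(r)$. Then Theorem~\ref{Quantitative}(a) gives $\lpw(G)=O(r)$, and \eqref{Radius} gives $\pw(G)=O(r^2)$. The lower bound is Lemma~\ref{Quadratic}.

In case (d), $\GG$ satisfies statement (1) of Theorem~\ref{MainThm}, so $\lambda_\GG(r)=O(r)$. Also $\lambda_\GG(r)\geq\pw(T_r)=\lceil r/2\rceil$.

In case (e), some subcubic tree is not a minor of any graph in $\GG$, so $\GG$ has bounded pathwidth \cite{RS-I}.
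\end{proof}

\end{document}
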